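\documentclass{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Wc}{{\mathcal W}}
\newcommand{\xb}{{\boldsymbol x}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\pf}{{\noindent\em Proof:} }

\begin{document}

\title{Local covariance and the averaged null energy condition\\ on null lines in curved spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the averaged null energy condition (ANEC) for the free scalar field along complete achronal null geodesics of four-dimensional classical backgrounds, without expanding in the curvature. In vacuum spacetimes, with any cosmological constant and uniform geometry around the geodesic, ANEC holds in every Hadamard state of the minimally coupled field. No assumption is made on the state at infinity, which appears to be new even in Minkowski space. On backgrounds that only obey the null convergence condition, ANEC holds under mild growth conditions on the geometry and the state. Both results extend to any curvature coupling if the Wick square grows sublinearly along the geodesic.
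\end{abstract}

\section{Introduction}

The averaged null energy condition requires that $\int\ev{T_{ab}}k^ak^b\,du\ge0$ along a complete null geodesic with affine parameter $u$ and tangent $k$. Graham and Olum~\cite{GO} observed that its validity on achronal geodesics, or {\em null lines}, suffices for the theorems that exclude wormholes and time machines. They conjectured that it holds there whenever the metric solves the semiclassical Einstein equation. Some restriction on the metric is needed, because there are violations on general backgrounds~\cite{Visser,UO}. At leading order in $\hbar$ the metric is a classical solution and obeys the null convergence condition. The conjecture then becomes a question about quantum fields on a fixed background: {\em does ANEC hold on the null lines of a spacetime obeying the null convergence condition?} This is the question addressed here (see~\cite{KS,Fliss} for reviews).

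In four dimensions, the known answers rely on symmetry or weak curvature. Klinkhammer~\cite{Klink} treated a dense set of free field states in Minkowski space. Wald and Yurtsever~\cite{WY} treated Minkowski space and bifurcate Killing horizons, for states obeying asymptotic regularity conditions. There are arguments for interacting theories in Minkowski space~\cite{FLPW,HKT} and on highly symmetric backgrounds~\cite{Rosso}, and a derivation from the generalised second law~\cite{Wall}. Fewster, Olum and Pfenning~\cite{FOP} allowed any spacetime that is flat in a tube around the geodesic. The closest work to ours is that of Kontou and Olum~\cite{KO}, who allowed curvature obeying the null convergence condition in the tube, but worked to first order in it, with the massless minimally coupled field. Both~\cite{FOP} and~\cite{KO} assume that the ANEC integral converges uniformly on a family of neighbouring geodesics.

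We answer the question for the free scalar field of any mass, with no expansion in the curvature. Theorem~\ref{thm:all} covers vacuum backgrounds and bifurcate Killing horizons, and applies to {\em all} Hadamard states. Theorem~\ref{thm:ncc} covers general backgrounds obeying the null convergence condition, for states that do not grow too quickly along the geodesic. Each theorem needs some control of the geometry near the ends of the geodesic. Neither settles the conjecture of~\cite{GO} for exact semiclassical solutions.

Our starting point is Fewster's formulation of locally covariant quantum inequalities~\cite{Few07}, which builds on~\cite{BFV,FP}. There a bound belongs to a region and not to the spacetime around it, so it may be computed in any other spacetime containing that region. The bound may also depend on the state, provided the dependence is weak. We apply the first principle to long thin regions around the geodesic. After a boost (a device taken from~\cite{FOP}), these embed in a bounded family of nearly flat spacetimes, which supply reference states. The second principle is needed because null segments admit no state-independent bound~\cite{FR}. The modes responsible for this travel almost parallel to the geodesic. They therefore all cross one fixed compact set, where the Hadamard condition forces them to be nearly unexcited.

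Sect.~\ref{sect:setting} fixes the framework, and Sects.~\ref{sect:all} and~\ref{sect:ncc} prove the two theorems. A lemma on the Einstein equations is placed in Appendix~\ref{appx}.

\section{Fields and null lines}\label{sect:setting}

\subsection{The scalar field}

Let $(M,g)$ be a four-dimensional globally hyperbolic spacetime of signature $(-+++)$. The field $\varphi$ obeys $P\varphi=0$, where $P=-\Box+m^2+\xi R$ and $m\ge0$. Its commutator is $iE$, with $E$ the advanced minus the retarded Green operator. For a state $\omega$ with two-point function $\omega_2$ we write $\|f\|_\omega^2=\omega_2(\bar f,f)$. We use three standard facts about Hadamard states~\cite{KW,Rad,SV}.

\begin{itemize}
\item[(H1)] They restrict to Hadamard states on causally convex open subsets. Any two Hadamard two-point functions differ by a smooth, real, symmetric bisolution.
\item[(H2)] $\omega_2$ is smooth at pairs of points that are not causally related. Let $\kappa$ be a test function in a chart in which $\partial_v$ is future-directed causal. Then $\|\kappa e^{i\nu\cdot x}\|_\omega$ is polynomially bounded in $\nu$, and decays rapidly in each cone $\nu_v\ge c|\nu|$ with $c>0$.
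\item[(H3)] Let $D$ be causally convex, open and contained in a convex normal neighbourhood. Then on $D\times D$
\begin{equation}\label{eq:had}
\omega_2=\frac1{4\pi^2}\lim_{\varepsilon\to0^+}\left(\frac U{\Gamma_\varepsilon}+V_N\log\Gamma_\varepsilon\right)+w_N,\qquad \Gamma_\varepsilon=\Gamma+2i\varepsilon(t-t')+\varepsilon^2 .
\end{equation}
Here $\Gamma$ is the signed squared geodesic distance, $t$ is a time function, $U^2$ is the van Vleck determinant and $V_N$ is the truncated Hadamard series. The remainder $w_N$ is as smooth as we wish for large $N$.
\end{itemize}
The form (H3) follows from the usual one near the diagonal by propagation from a Cauchy surface of $D$.

Square brackets will denote coincidence limits. We set $\ev{\varphi^2}=[w_N]$. Along a null geodesic on which $R_{kk}=0$, the renormalised stress-energy tensor satisfies~\cite{HW,DF}
\begin{equation}\label{eq:T}
\ev{T_{kk}}=[\partial_u\partial_{u'}w_N]-\xi\,\partial_u^2\ev{\varphi^2}+Y_{kk}.
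\end{equation}
The renormalisation freedom is contained in $Y_{ab}$, a polynomial of dimension four in $m^2$, the curvature and its derivatives. We say that {\em ANEC holds} if
\begin{equation}\label{eq:anec}
\liminf_{L\to\infty}\int\chi(u/L)^2\ev{T_{kk}}\,du\ge0\qquad\text{for all real }\chi\in C_0^\infty(\RR).
\end{equation}
This implies $\int\ev{T_{kk}}\,du\ge0$ whenever that integral converges.

\subsection{Null lines}

The null convergence condition (NCC) states that $R_{kk}\ge0$ for all null $k$. By Galloway's theorem~\cite{Gal}, in a null geodesically complete spacetime obeying NCC, every null line lies in a smooth, closed, achronal, totally geodesic null hypersurface. We adopt this conclusion as our standing assumption, which also admits black hole horizons:
\begin{quote}
$\gamma$ is a generator of a smooth, achronal, totally geodesic null hypersurface $\Nc$, and the generators near $\gamma$ are complete.
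\end{quote}
After shrinking $\Nc$, we have $\Nc=\RR\times\Sigma$ with $\Sigma$ a small convex disc and $k=\partial_u$ affinely parametrised. The induced metric $q_{AB}(y)$ does not depend on $u$, and $R_{kk}=0$. We use normal coordinates $y$ on $\Sigma$ centred on $\gamma$, and write $d=d(y,y')$ for the distance in $\Sigma$. By achronality, points on distinct generators are not causally related. In Gaussian null coordinates~\cite{MI}, $\Nc=\{v=0\}$, the vector $\partial_v$ is future-directed, and
\begin{equation}\label{eq:GN}
g=-2\,du\,dv+v^2F\,du^2+2vZ_A\,du\,dy^A+q_{AB}\,dy^Ady^B .
\end{equation}

The following is a uniform version of the Penrose limit~\cite{Pen}. Put $\eta=-2\,du\,dv+dy^2$ and $x_\pm=\pm(2,2,0)$.

\begin{Lem}\label{lem:pen}
Take a family of metrics~\eqref{eq:GN} on $\Oc=\{|u|<4,\,|v|<r,\,|y|<r\}$, with $F,Z,q,q^{-1}$ bounded in $C^\infty$ and $q_{AB}=\delta_{AB}$ at $v=y=0$. Substitute $(\lambda^2v,\lambda y)$ for $(v,y)$ and divide the metrics by $\lambda^2$. As $\lambda\to0$ they converge to $\eta$ in $C^\infty$ on compact sets, uniformly over the family. In the new coordinates, all causal curves in $\Oc$ from $x_-$ to $x_+$ lie in one compact set, independent of $\lambda$ and of the metric.
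\end{Lem}
\pf Convergence is clear from~\eqref{eq:GN}. In the old coordinates a future-directed causal curve obeys $\dot u\ge0$, $2\dot v+Cv^2\dot u\ge0$ and $|\dot y|^2\le C\dot u(2\dot v+Cv^2\dot u)$. Gronwall's inequality, applied from each endpoint, gives $|v|=O(\lambda^2)$. The Cauchy--Schwarz inequality then gives $\int|\dot y|=O(\lambda)$. $\square$

\section{ANEC in all Hadamard states}\label{sect:all}

\subsection{Statement}

\begin{Def}\label{def:tube}
The geodesic $\gamma$ has a {\em uniform tube} if there are $r,\delta>0$ such that, for all large $L$, the coordinates~\eqref{eq:GN} cover $\Oc_L=\{|u|<4L,\,|v|<r/L,\,|y|<r\}$ and:

(a) on $\Oc_L$, $q^{-1}$ is bounded and $|\partial_u^i\partial_v^j\partial_y^\beta(F,Z,q)|\le CL^{j-i}$ whenever $j\ge i$, with bounds independent of $L$;

(b) causal curves from $(-2L,-\delta/L,0)$ to $(2L,\delta/L,0)$ stay in $\Oc_L$.
\end{Def}

Condition (a) holds if the coefficients have bounded derivatives in a tube of fixed width, and it also allows the growth found on black hole horizons. Condition (b) excludes short cuts outside the tube, as in~\cite{FOP}. Both hold for null geodesics of Minkowski space and for the horizon generators of Kruskal spacetime. No symmetry or smallness is required.

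\begin{Thm}\label{thm:all}
Let $\gamma$ have a uniform tube. Suppose that $R_{ab}=\Lambda g_{ab}$ near $\Nc$, or that $F,Z,q$ are smooth functions of $(uv,y)$, as on a bifurcate Killing horizon. Then for every Hadamard state, every real $\chi\in C_0^\infty(\RR)$ and every $\epsilon>0$ there is a constant $C$ such that, for large $L$,
\begin{equation}\label{eq:main}
\int\chi(u/L)^2\ev{T_{kk}}\,du\ge-CL^{\epsilon-1}-\frac\xi{L^2}\int(\chi^2)''(u/L)\ev{\varphi^2}\,du .
\end{equation}
Hence ANEC holds in every Hadamard state if $\xi=0$. For other $\xi$ it holds whenever $\ev{\varphi^2}=o(|u|)$ along $\gamma$.
\end{Thm}

The proof occupies the rest of this section. We fix the state $\omega$ and may assume that $\chi$ is supported in $(-1,1)$. All constants are independent of $L$.

\subsection{Boosted regions and reference states}

Under either hypothesis, $\partial_v^j(F,Z,q)|_{v=0}$ is a polynomial in $u$ of degree at most $j$. This is evident in the second case and is Lemma~\ref{lem:einstein} in the first. For $i>j$, therefore, $\partial_u^i\partial_v^j(F,Z,q)$ vanishes to order $i-j$ at $v=0$. Taylor's theorem then extends the estimates of Definition~\ref{def:tube}(a) to $i>j$. It follows that the pull-backs $g_L$ of $g$ by the boosts
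\begin{equation*}
(u,v,y)\mapsto(Lu,v/L,y)
\end{equation*}
satisfy the hypotheses of Lemma~\ref{lem:pen}.

Apply that lemma with a small fixed $\lambda$, absorbing the factor $\lambda^2$ into the unit of length. The metrics $g_L$ are now bounded in $C^\infty$, and as close to $\eta$ as we please, on a large fixed box. We work in these {\em boosted coordinates}, and call those with $L=1$ the {\em original coordinates}. By Definition~\ref{def:tube}(b) and Lemma~\ref{lem:pen}, the diamond $D_L=I^+(x_-)\cap I^-(x_+)$ formed in the box coincides with the one formed in $M$. So $\omega$ restricts to a Hadamard state on $D_L$.

Let $\rho$ be a fixed cut-off, supported in the box and equal to $1$ near all the $D_L$. The nearly flat spacetime $M_L=(\RR^4,\eta+\rho(g_L-\eta))$ is globally hyperbolic and also contains $D_L$ as a causally convex subset. Put $t=(u+v)/\sqrt2$ and $\xb=(y,(u-v)/\sqrt2)$. Our reference state is the state on $M_L$ that equals the Minkowski vacuum at early times. Its two-point function is
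\begin{equation*}
\int d^3p\;\phi_p(x)\overline{\phi_p(x')},
\end{equation*}
where $\phi_p$ is the solution that starts as the normalised plane wave of momentum $p$ and positive frequency. We write $f(\phi)$ for the pairing of a distribution with a solution. The reference seminorm and the commutator are then
\begin{equation}\label{eq:modes}
\|f\|_0^2=\int d^3p\,|f(\bar\phi_p)|^2,\qquad iEf=\int d^3p\,\big(f(\bar\phi_p)\phi_p-f(\phi_p)\bar\phi_p\big).
\end{equation}

Because the metrics form a bounded family, the reference states have two uniform properties. First, their expectation values of $T_{uu}$ and $\varphi^2$ are bounded on $\gamma\cap\{|u|\le1\}$. Indeed, on a large ball the remainder $w_N$ in~\eqref{eq:had} is independent of $L$ when both points are at early times. It solves the field equation in each variable with sources bounded in $C^j$, where $j\to\infty$ as $N\to\infty$, so energy estimates apply.

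Second, geometric optics~\cite{Lax} gives, for bounded $t$ and $|p|\ge1$,
\begin{equation*}
\phi_p=e^{iS(x,p)}a(x,p),\qquad|\partial_x^\beta\partial_p^{\beta'}a|\le C_{\beta\beta'}|p|^{-1/2-|\beta'|}.
\end{equation*}
The phase is homogeneous of degree one in $p$, and is close to $p\cdot\xb-|p|t$ with uniformly bounded derivatives of the difference on $|p|=1$. For $|p|\le1$ the modes and their derivatives are $O(|p|^{-1/2})$. Let $\angle p$ be the angle between $p$ and the third axis, along which $\gamma$ moves, and put $\vartheta=1/100$. If $\lambda$ was chosen small enough, then
\begin{equation}\label{eq:phase}
-\partial_uS\ge c|p|\ \text{ if }\angle p\ge\tfrac\vartheta2,\qquad
-\partial_vS\ge|p|\ \text{ if }\angle p\le\vartheta,\qquad
\Big|\nabla_pS-\xb+\frac{tp}{|p|}\Big|\le\vartheta .
\end{equation}

Let $w$ be the two-point function of $\omega$ minus that of the reference state, a smooth real symmetric bisolution on $D_L$. Following~\cite{Few00}, define distributions $f_\alpha$ by
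\begin{equation*}
f_\alpha(\phi)=\int\chi(u)e^{i\alpha u}\partial_u\phi(u,0,0)\,du .
\end{equation*}
Fourier inversion and the symmetry of $w$ give
\begin{equation}\label{eq:split}
\int\chi^2[\partial_u\partial_{u'}w]\,du=\int_0^\infty\frac{d\alpha}\pi\,w(\bar f_\alpha,f_\alpha).
\end{equation}
For a timelike curve one would now use $w(\bar f_\alpha,f_\alpha)\ge-\|f_\alpha\|_0^2$. Here the right-hand side is infinite in general, owing to the modes with small $\angle p$.

\subsection{Modes travelling with the geodesic}

Put $K=L^{\epsilon/4}$. Choose smooth functions $\mu_j(p)\ge0$, $j=0,1,\dots$, supported where $\angle p\le\vartheta$ and $2^jK\le|p|\le2^{j+2}K$, which are symbols of order zero uniformly in $j$ and $K$. We arrange that $\mu=\sum\mu_j\le1$, with equality where $\angle p\le\vartheta/2$ and $|p|\ge2K$. A quantity is {\em negligible} if it is $O\big((2^jL(1+\alpha))^{-N}\big)$ for all $N$, the factor $2^j$ being omitted when there is no index $j$. Define the solutions
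\begin{equation*}
\Psi_j^+=-i\int d^3p\,\mu_j\,f_\alpha(\bar\phi_p)\,\phi_p,\qquad
\Psi_j^-=i\int d^3p\,\mu_j\,f_\alpha(\phi_p)\,\bar\phi_p .
\end{equation*}
Let $\theta(s)$ be smooth, equal to $1$ for $s\le-1$ and to $0$ for $s\ge1$. Let $\zeta(v,y)$ be smooth, equal to $1$ for $|v|+|y|\le\frac14$ and supported in $|v|+|y|<\frac12$. With $[\cdot,\cdot]$ the commutator of operators, put
\begin{equation*}
X_j^\pm=[P,\theta(Lu)]\,\zeta\Psi_j^\pm\in C_0^\infty(D_L).
\end{equation*}
The sharp cut-off $\theta(Lu)$ places the supports of these test functions in one compact subset of $M$, independent of $L$.

\begin{Lem}\label{lem:X}
(a) Up to errors bounded by a negligible multiple of $|p|^{-1/2}(1+|p|)^{-N}$, for every $N$,
\begin{equation*}
X_j^+(\bar\phi_p)=\mu_jf_\alpha(\bar\phi_p),\qquad X_j^-(\phi_p)=\mu_jf_\alpha(\phi_p),\qquad X_j^+(\phi_p)=X_j^-(\bar\phi_p)=0 .
\end{equation*}
(b) $\|X_j^-\|_\omega$ and $\|\overline{X_j^+}\|_\omega$ are negligible.
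\end{Lem}
\pf (a) Let $\Psi=\Psi_j^\pm$. On inserting the definition of $f_\alpha$, we see that $\Psi(x)$ is an oscillatory integral in $p$ with phase $\pm(S(x,p)-S(\gamma(u'),p))$, integrated against $\chi(u')e^{i\alpha u'}$. Suppose $|t|\le2$ and $|v|+|y|\ge\frac14$. By~\eqref{eq:phase}, the $p$-gradient of the phase differs from $\pm(y,-\sqrt2v)$ by at most $8\vartheta$, so its length is at least $c(1+|\xb|)$. Integrate by parts in $p$ and in $u'$. Since $|p|\ge2^jL^{\epsilon/4}$, it follows that $\Psi$ and all its derivatives are negligible in this region and decay rapidly in $\xb$.

Writing $\theta_L=\theta(Lu)$ and $\theta_0=\theta(t)$, and using $P\Psi=0$, we have
\begin{equation*}
[P,\theta_L]\zeta\Psi=[P,\theta_0]\Psi+P\big((\theta_L-\theta_0)\zeta\Psi\big)-(\theta_L-\theta_0)[P,\zeta]\Psi-[P,\theta_0](1-\zeta)\Psi .
\end{equation*}
The second term on the right annihilates solutions, as $(\theta_L-\theta_0)\zeta$ has compact support. The last two terms are supported in the region just considered. They are negligible with all derivatives, and pairing them with $\phi_p$ or $\bar\phi_p$ gives errors of the stated size. Finally $E[P,\theta_0]\Psi=\Psi$, so the pairings of the first term can be read off from~\eqref{eq:modes}.

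(b) Both functions are superpositions of $b_p=[P,\theta_L]\zeta\bar\phi_p$ over the support of $\mu_j$. The coefficients are $O(|p|^{N+1}(1+\alpha)^{-N})$ for every $N$. It therefore suffices to show that
\begin{equation}\label{eq:bp}
\|b_p\|_\omega\le C_NL^c|p|^{-N}\qquad(\angle p\le\vartheta,\ |p|\ge1)
\end{equation}
for all $N$, with $c$ independent of $N$.

Pass to the original coordinates, in which $b_p$ is supported in a fixed compact set. Its phase is $-S(u/L,Lv,y,p)$. The $v$-derivative of the phase is at least $L|p|$, while its derivatives in $u$ and $y$ are $O(|p|)$. The amplitude is $O(L^2|p|)$, and differentiating it costs a factor $L$ only for $\partial_v$. For a fixed cut-off $\kappa$,
\begin{equation*}
\|b_p\|_\omega\le\int d^4\nu\,|\hat b_p(\nu)|\,\|\kappa e^{i\nu\cdot x}\|_\omega,
\end{equation*}
where the last factor is polynomially bounded. Split the integral into three regions.
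\begin{itemize}
\item If $\nu_v\le L|p|/2$, each integration by parts in $v$ gains a factor $(|p|+|\nu_v|/L)^{-1}$. A fixed number of integrations by parts in $(u,y)$ makes the integral converge, at the cost of fixed powers of $|p|$ and $L$.
\item If $L|p|/2<\nu_v\le|(\nu_u,\nu_y)|$, the phase is non-stationary in $(u,y)$ for large $L$. Each integration by parts gains a factor $|\nu|^{-1}$.
\item In the remaining region, $\nu_v>L|p|/2$ and $\nu_v>|(\nu_u,\nu_y)|$, so $\|\kappa e^{i\nu\cdot x}\|_\omega$ decays rapidly by (H2).
\end{itemize}
Each region obeys the bound~\eqref{eq:bp}. $\square$

Part (b) is the only place where our constants depend on $\omega$, and it involves the state only on a fixed compact set.

\subsection{Proof of Theorem~\ref{thm:all}}

Put $X_j=X_j^++X_j^-$. The series $\sum X_j$ converges as a distribution of compact support in $D_L$, because each $b_p$ oscillates in $v$. Define $G=f_\alpha-\sum X_j$. By Lemma~\ref{lem:X}(a), up to negligible errors that decay rapidly in $p$,
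\begin{equation*}
G(\bar\phi_p)=(1-\mu)f_\alpha(\bar\phi_p),\qquad G(\phi_p)=(1-\mu)f_\alpha(\phi_p).
\end{equation*}
Let $\angle p\ge\vartheta/2$ and $|p|\ge1$. By~\eqref{eq:phase} and integration by parts in $u$, $f_\alpha(\bar\phi_p)$ decays rapidly in $\alpha+|p|$, and $f_\alpha(\phi_p)$ decays rapidly in $|p|$ once $|p|\ge C(1+\alpha)$. For $|p|\le2K$, Plancherel's theorem gives $\int d\alpha\,|f_\alpha(\bar\phi_p)|^2\le C(|p|+|p|^{-1})$. Consequently
\begin{equation}\label{eq:G}
\int_0^\infty d\alpha\,\|G\|_0^2\le CK^4,\qquad\|\bar G\|_0\le C(K+\alpha)^2 .
\end{equation}
Moreover $EG$ is smooth by~\eqref{eq:modes}. So $G$ agrees on all solutions with a smooth test function in $D_L$, and we use that function to define $\|G\|_\omega$.

For any test function $Q$ in $D_L$, the reality and symmetry of $w$ give
\begin{equation*}
w(\bar Q,Q)=\|Q\|_\omega^2-\|Q\|_0^2=\|\bar Q\|_\omega^2-\|\bar Q\|_0^2 .
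\end{equation*}
Hence $n(Q)=\|Q\|_\omega+\|\bar Q\|_\omega+\|Q\|_0+\|\bar Q\|_0$ obeys
\begin{equation}\label{eq:n}
n(Q)\le2\big(\|Q\|_\omega+\|Q\|_0+\|\bar Q\|_0\big).
\end{equation}
By Lemma~\ref{lem:X}, $X_j^-$ and $\overline{X_j^+}$ are negligible in both seminorms. Apply the Cauchy--Schwarz inequality for each of the two states to $w(Q,X_j^-)$ and to $\overline{w(Q,X_j^+)}=w(\bar Q,\overline{X_j^+})$. This yields
\begin{equation*}
|w(Q,X_j)|\le\delta_j\,n(Q),\qquad\delta_j\text{ negligible}.
\end{equation*}
Applying~\eqref{eq:n} to $X_j^-$ and $\overline{X_j^+}$ also gives $n(X_j)\le C(2^jK)^2$. We estimate $w(\bar X_i,X_j)$ by using the negligible factor with the larger index, and find that $\sum_{i,j}|w(\bar X_i,X_j)|$ is negligible. Thus, for some negligible $\delta'$ and $\delta''$,
\begin{align*}
w(\bar f_\alpha,f_\alpha)&\ge\|G\|_\omega^2-\|G\|_0^2-\delta'\big(1+\|G\|_\omega+\|G\|_0+\|\bar G\|_0\big)\\
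&\ge-2\|G\|_0^2-\delta'' .
\end{align*}
In the last step $\|G\|_\omega$, on which we have no upper bound, was removed by completing the square.

By~\eqref{eq:split} and~\eqref{eq:G}, $\int\chi^2[\partial_u\partial_{u'}w]\,du\ge-CL^\epsilon$. Now use~\eqref{eq:T} and the bounds on the reference expectation values. In boosted coordinates we obtain
\begin{equation*}
\int\chi^2\ev{T_{uu}}\,du\ge-CL^\epsilon-\xi\int(\chi^2)''\ev{\varphi^2}\,du .
\end{equation*}
The left-hand side is $L$ times that of~\eqref{eq:main}, and the theorem follows. $\square$

\section{General backgrounds obeying null convergence}\label{sect:ncc}

We now assume only that NCC holds near $\Nc$. The curvature may then vary along the generators, so the boosted metrics need not be bounded. In place of a region, we use the hypersurface $\Nc$ itself, which carries a quantum inequality that depends only on $(\Sigma,q)$.

\subsection{Curvature and Hadamard coefficients}

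\begin{Lem}\label{lem:geom}
(a) On $\Nc$, $R_{kA}=0$ and $q^{AB}R_{AB}$ is independent of $u$. Any tensor $Y_{ab}$ that is a polynomial of dimension four in $m^2$, the curvature and its derivatives obeys $Y_{kk}=c\,\partial_u^2R$ for some constant $c$.

(b) Let $x,x'\in\Nc$ lie near one generator, in a set $D$ as in (H3). Then $\Gamma=d^2$ and, with $z=y-y'$,
\begin{equation}\label{eq:U}
U=U_0(y,y')+\frac12z^Az^B\int_0^1s(1-s)R_{AB}\big(u'+s(u-u'),y'\big)\,ds+O(d^3).
\end{equation}
Here $U_0(y,y)=1$, and the remainder is smooth and vanishes to third order at $y=y'$.
\end{Lem}
\pf (a) Take a null frame $(k,l,e_1,e_2)$ with $g(k,l)=-1$. Call a tensor along $\Nc$ {\em aligned} if its components with more $k$'s than $l$'s vanish. The line spanned by $k$ is parallel along $\Nc$. Hence alignment is independent of the frame, and is preserved by products, contractions and tangential covariant derivatives. For the same reason $R_{kAkB}=R_{kABC}=0$.

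By NCC, the function $R_{ab}\nu^a\nu^b$ on the bundle of null vectors has a minimum at $k$. Differentiating in the fibre and in the base gives
\begin{equation}\label{eq:min}
R_{kA}=0,\qquad k^ak^b\nabla_cR_{ab}=0\qquad\text{on }\Nc .
\end{equation}
The first identity implies $R_{klkA}=0$, so the Riemann tensor is aligned. In a frame parallel along the generator, the contracted Bianchi identity reduces to $\frac12\partial_uR=-\partial_uR_{kl}$. As $R=-2R_{kl}+q^{AB}R_{AB}$, the trace $q^{AB}R_{AB}$ is constant in $u$.

Terms of $Y_{ab}$ without derivatives are aligned, so they do not contribute to $Y_{kk}$. Modulo such terms and multiples of $g_{ab}$, the Bianchi identities leave only $\nabla_a\nabla_bR$ and $\Box R_{ab}$. Up to an aligned commutator, every term of $k^ak^b\Box R_{ab}$ is a tangential derivative of the second expression in~\eqref{eq:min}, and so vanishes.

(b) Geodesics tangent to $\Nc$ stay in $\Nc$ and project to geodesics of $\Sigma$ of the same length. By the inverse function theorem, one of them joins $x'$ to $x$. Hence $\Gamma=d^2$. Parametrise this geodesic by $s\in[0,1]$.

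Parallel transport and the tidal operator along it preserve the flag $\RR k\subset T\Nc\subset TM$, so the Jacobi matrix is block triangular. The middle block is the Jacobi matrix of $\Sigma$. Since the tidal operator is self-adjoint, the two outer blocks agree. Taking its trace shows that they solve
\begin{equation*}
j''+\tfrac12\big(R_{AB}-R^\Sigma_{AB}\big)\dot y^A\dot y^B\,j=0,\qquad j(0)=0,\quad j'(0)=1,
\end{equation*}
where $R^\Sigma_{AB}$ is the Ricci tensor of $\Sigma$. Thus $U=U_\Sigma/j(1)$, with $U_\Sigma^2$ the van Vleck determinant of $\Sigma$. Now $\dot y=z+O(d^2)$ and $u(s)=u'+s(u-u')+O(d)$. Expanding $j(1)$ to first order in the coefficient gives~\eqref{eq:U}. $\square$

\subsection{A quantum inequality on the null hypersurface}

For a Hadamard state, and points of $\Nc$ with $y\ne y'$, define $\Cc(u,y;u',y')=\partial_u\partial_{u'}\omega_2$. This is smooth, real and symmetric, because the points are not causally related.

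\begin{Prop}\label{prop:QI}
For all real $\chi\in C_0^\infty(\RR)$ and $h\in C_0^\infty(\Sigma)$,
\begin{equation}\label{eq:QI}
\int du\,\chi(u)^2\iint d\Sigma\,d\Sigma'\,h(y)h(y')\,\Cc(u,y;u,y')\ge-\frac1{8\pi}\int h^2\,d\Sigma\int\chi'^2\,du .
\end{equation}
\end{Prop}
\pf {\em Step 1: the Hadamard form along a generator.} Fix a compact segment of a generator. After a translation and a boost it lies in $|u|\le1$, $v=y=0$. Apply Lemma~\ref{lem:pen} to this single metric. As $\lambda\to0$, the diamond $D=I^+(x_-)\cap I^-(x_+)$ formed in $M$ shrinks to a segment of the generator, by achronality and global hyperbolicity. By the lemma it then lies in a fixed coordinate ellipsoid, which is a convex normal neighbourhood once the metric is close to $\eta$.

So (H3) holds on a neighbourhood $D$ of the segment, with a time function $t=u+cv$, $c>0$. By Lemma~\ref{lem:geom}(b), $\partial_u\partial_{u'}U=O(d^2)$. Hence $\Cc$ and its $u,u'$-derivatives are $O(1+|\log d|)$, locally uniformly.

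{\em Step 2: restriction to $\Nc$.} Let $f\in C_0^\infty(\Nc)$, and let $\varrho$ be a real test function on $\RR$ of integral one. Define the test density
\begin{equation*}
f_\delta=\delta^{-1}\varrho(v/\delta)\,\partial_uf\,du\,dv\,d\Sigma .
\end{equation*}
With $\hat f(\kappa,y)=\int fe^{i\kappa u}du$, we claim that
\begin{equation}\label{eq:restr}
\lim_{\delta\to0^+}\omega_2(\bar f_\delta,f_\delta)=\iint\bar f\,\Cc\,f+\frac1{4\pi}\int d\Sigma\int_0^\infty d\kappa\,\kappa\,|\hat f(\kappa,y)|^2 .
\end{equation}
The last term is the one found on Killing horizons by Kay and Wald~\cite{KW}. Using a partition of unity in $y$ and (H2), it is enough to prove the polarised form of~\eqref{eq:restr} for two functions $f_1,f_2$ supported close to one generator. There~\eqref{eq:had} applies, and $w_N$ clearly contributes its share of $\Cc$.

Regard $(u,u',y,v,v')$ as parameters. At $v=v'=0$, the function $\Gamma=d^2$ has a nondegenerate minimum at $y'=y$. By the Morse lemma with parameters, for small $v,v'$ there is a coordinate $z$ in place of $y'$ such that $\Gamma=|z|^2-s$, with $s$ a smooth function of the parameters. The gradient of $\Gamma$ along a generator is $2(u-u')k$, so
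\begin{equation*}
s=2(u-u')(v-v')+O(v^2+v'^2).
\end{equation*}
Put $\sigma=s-2i\varepsilon(t-t')-\varepsilon^2$, which does not depend on $y'$. Let $\Phi(r)$ be the mean of $U\,\partial_{u'}f_2\,d\Sigma'/d^2z$ over the circle $|z|^2=r$. Then
\begin{equation}\label{eq:radial}
\int d\Sigma'\,\frac{U\,\partial_{u'}f_2}{\Gamma_\varepsilon}=-\pi\Phi(0)\log(-\sigma)-\pi\int_0^\infty\Phi'(r)\log(r-\sigma)\,dr .
\end{equation}

The last term is continuous at $\sigma=0$. At $v=v'=\varepsilon=0$ it equals
\begin{equation*}
\lim_{b\to0}\left(\int_{d>b}d\Sigma'\,\frac{U\,\partial_{u'}f_2}{d^2}+\pi\,\partial_{u'}f_2(u',y)\log b^2\right).
\end{equation*}
The logarithm drops out on integrating over $u'$. Integration by parts in $u$ and $u'$ then gives the contribution of $\partial_u\partial_{u'}U/d^2$ to $\Cc$. The term $V_N\log\Gamma_\varepsilon$ is continuous in the same way, and supplies the rest of $\Cc$.

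In the first term of~\eqref{eq:radial}, $\Phi(0)=\partial_{u'}f_2(u',y)+O(\delta)$, because $U=1$ along generators. Put $(v,v')=\delta(\hat v,\hat v')$. As $\varepsilon\to0$ and then $\delta\to0$, the function $\log(-\sigma)-\log2\delta$ tends almost everywhere to
\begin{equation*}
\log|u-u'|+\log|\hat v-\hat v'|+\frac{i\pi}2\big({\rm sgn}(u-u')+{\rm sgn}(\hat v-\hat v')\big).
\end{equation*}
The convergence also holds in $L^1_{\rm loc}$. Indeed $(\partial_u+\partial_{\hat v})^2(s/\delta)\to4$ uniformly, so the sets $\{|s/\delta-c|<b\}$ have measure $O(b^{1/2})$, uniformly in $c$ and small $\delta$. Terms independent of $u'$ drop out, and $\delta\log\delta\to0$. What is left is $\log(u-u'-i0)$. Including the factor $1/4\pi^2$ and integrating by parts, we obtain the kernel
\begin{equation*}
-\frac1{4\pi(u-u'-i0)^2}=\frac1{4\pi}\int_0^\infty d\kappa\,\kappa\,e^{-i\kappa(u-u')}
\end{equation*}
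on each generator. This proves~\eqref{eq:restr}.

{\em Step 3: positivity.} The left-hand side of~\eqref{eq:restr} is nonnegative. Take $f=\chi(u)e^{i\alpha u}h(y)$ and integrate with respect to $d\alpha/\pi$ over $\alpha>0$. As in~\eqref{eq:split}, the first term on the right gives the left-hand side of~\eqref{eq:QI}. The second gives $\int h^2d\Sigma$ times
\begin{equation*}
\frac1{8\pi^2}\int_0^\infty\nu^2|\hat\chi(\nu)|^2\,d\nu=\frac1{8\pi}\int\chi'^2\,du .\qquad\square
\end{equation*}

\subsection{The averaged null energy condition}

By~\eqref{eq:had} and Lemma~\ref{lem:geom}(b), we may write
\begin{equation}\label{eq:UVW}
\Cc(u,y;u,y')=\frac\Uc{d^2}+\Vc\log d^2+\Wc
\end{equation}
with $\Uc,\Vc,\Wc$ smooth on $\RR\times\Sigma\times\Sigma$. Here $\Uc$ and $\Vc$ are any state-independent functions whose Taylor series at $y=y'$ are those of $\partial_u\partial_{u'}U/4\pi^2$ and $\partial_u\partial_{u'}V_N/4\pi^2$, in the limit $N\to\infty$. Write $\|\cdot\|_n$ for the $C^n$ norm in $(y,y')$ at fixed $u$.

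\begin{Thm}\label{thm:ncc}
Suppose that NCC holds near $\Nc$ and that $R$ is bounded on $\gamma$. Suppose also that, for some $\beta<1/2$, some $n\ge1$ and some decomposition~\eqref{eq:UVW},
\begin{equation}\label{eq:growth}
\int_{-L}^L\big(\|\Uc\|_3+\|\Vc\|_1\big)\,du=O(L^\beta),\qquad\int_{-L}^L\|\Wc\|_n\,du=O(L^{n\beta}).
\end{equation}
If $\xi\ne0$, assume that $\ev{\varphi^2}=o(|u|)$ along $\gamma$. Then ANEC holds on $\gamma$.
\end{Thm}

The first condition in~\eqref{eq:growth} concerns only the metric, and places no restriction on the curvature along any compact segment. It holds if, in a tube of fixed width, the metric approaches the product $\RR^{1,1}\times\Sigma$ with all derivatives at a rate $|u|^{-s}$, $s>1/2$. The second condition allows the state to grow polynomially. For example, it holds if $\|\Wc\|_3$ is bounded.

\medskip
\pf Choose a real radial $h\in C_0^\infty(\RR^2)$ of integral one whose moments of orders $1,\dots,n-1$ vanish. For small $\tau$, define $h_\tau$ by $h_\tau\,d\Sigma=\tau^{-2}h(y/\tau)\,d^2y$. Let $\ev{\cdot}_\tau$ denote integration against $h_\tau\otimes h_\tau$. We treat the three terms of~\eqref{eq:UVW} in turn.

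By Taylor's theorem and the moment conditions,
\begin{equation*}
\ev{\Wc}_\tau=[\partial_u\partial_{u'}w_N]+O(\tau^n\|\Wc\|_n).
\end{equation*}
The tensor $[\nabla_a\nabla_{b'}V_N]$ is a polynomial of dimension four in $m^2$, the curvature and its derivatives~\cite{DF}. So Lemma~\ref{lem:geom}(a) gives
\begin{equation*}
\ev{\Vc\log d^2}_\tau=c_1(\tau)\,\partial_u^2R+O(\tau|\log\tau|\,\|\Vc\|_1),
\end{equation*}
where $c_1(\tau)=O(|\log\tau|)$ does not depend on $u$. Finally,~\eqref{eq:U} shows that on the support of $h_\tau\otimes h_\tau$
\begin{equation*}
\frac\Uc{d^2}=\frac1{240\pi^2}\,\partial_u^2R_{AB}(u,0)\frac{z^Az^B}{|z|^2}+O(\tau\|\Uc\|_3).
\end{equation*}
The leading term integrates to zero, because $h$ is radial and $\partial_u^2R_{AB}$ is trace-free by Lemma~\ref{lem:geom}(a).

Combine these estimates with~\eqref{eq:T} and Proposition~\ref{prop:QI}. For every Hadamard state and every real $\chi\in C_0^\infty(\RR)$ we obtain the state-dependent quantum energy inequality
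\begin{align*}
\int\chi^2\ev{T_{kk}}\,du\ge{}&-\frac C{\tau^2}\int\chi'^2\,du-\int(\chi^2)''\big(\xi\ev{\varphi^2}+c(\tau)R\big)\,du\\
&-C\int\chi^2\Big(\tau^n\|\Wc\|_n+\tau|\log\tau|\big(\|\Uc\|_3+\|\Vc\|_1\big)\Big)\,du,
\end{align*}
with $c(\tau)=O(|\log\tau|)$. Replace $\chi$ by $\chi(\cdot/L)$ and take $\tau=L^{-b}$, where $\max(\beta,0)<b<1/2$. The three terms on the right are, in order,
\begin{equation*}
O(L^{2b-1}),\qquad o(1)+O(L^{-1}\log L),\qquad O(L^{n(\beta-b)}+L^{\beta-b}\log L).
\end{equation*}
All of them tend to zero, which proves~\eqref{eq:anec}. $\square$

The proof shows where NCC is needed. The logarithmic term in~\eqref{eq:UVW} is the one responsible for the anomalous violations of ANEC found in~\cite{Visser}. Under NCC its coefficient on $\gamma$ reduces to a multiple of the total derivative $\partial_u^2R$.

\section{Conclusion}

We have shown that the free scalar field obeys ANEC on null lines of classical backgrounds, to all orders in the curvature, given control of the geometry near the ends of the geodesic. In the vacuum case with minimal coupling, the Hadamard condition is the only requirement on the state. The bound~\eqref{eq:main} also shows that the average over an affine length $L$ is bounded below by a quantity that vanishes almost as fast as $1/L$, the rate familiar from two dimensions. This is consistent with the absence of null quantum inequalities~\cite{FR}, because the constant depends on the state near one point of the geodesic.

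Several questions remain. Can the condition on $\Wc$ be removed from Theorem~\ref{thm:ncc}? This would require the estimates of Sect.~\ref{sect:all} for metrics whose boosts are unbounded. It would also be natural to treat the Maxwell and Dirac fields in the same way. Most importantly, an exact solution of the semiclassical Einstein equation need not obey NCC, so its null lines need not lie in totally geodesic hypersurfaces. The perturbative analysis of Flanagan and Wald~\cite{FW} suggests that some transverse averaging will be needed in that setting.

\appendix
\section{The Einstein equations on $\Nc$}\label{appx}

We use the triangular structure of the Ricci tensor in Gaussian null coordinates, familiar from~\cite{MI,HIW}. Let $F_j,Z_j,q_j$ be the coefficients of $v^j$ in the Taylor series of $F,Z,q$ at $v=0$.

\begin{Lem}\label{lem:einstein}
If $R_{ab}=\Lambda g_{ab}$ near $\Nc$, then $F_j$, $Z_j$ and $q_j$ are polynomials in $u$ of degree at most $j$.
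\end{Lem}
\pf The components of the Ricci tensor are polynomials in $q^{-1}$, the metric components and their derivatives, with two derivatives in each term. The form~\eqref{eq:GN} is preserved by boosts. Hence, in each term, the number of $v$-derivatives, minus the number of $u$-derivatives, minus the explicit power of $v$, equals $0$ for $R_{AB}$ and $R_{uv}$, equals $1$ for $R_{vA}$, and equals $-1$ for $R_{uA}$.

We know that $\partial_uq_0=0$. At $v=0$, the $uA$ equation therefore reads $\partial_uZ_0=0$. Next, $R_{AB}$ contains $\partial_u\partial_vq_{AB}$, $R_{uv}$ contains $\partial_v^2(v^2F)$, and $R_{vA}$ contains $\partial_v^2(vZ_A)$, each with a nonzero constant coefficient. The only other terms of $R_{AB}$ that could involve $q_{j+1}$ at order $v^j$ have the form $\partial_uq\,\partial_vq$, and they do not, since $\partial_uq_0=0$. By the count above, the coefficients of $v^j$ in these three equations take the form
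\begin{equation*}
\partial_uq_{j+1}=P_j(q_{\le j},Z_{\le j},F_{<j}),\quad
F_j=P_j'(q_{\le j+1},Z_{\le j},F_{<j}),\quad
Z_{j+1}=P_j''(q_{\le j+1},Z_{\le j}).
\end{equation*}
The right-hand sides are polynomials in $q_0^{-1}$, the listed coefficients and their derivatives. They are homogeneous of weights $j$, $j$ and $j+1$ respectively, where $F_i,Z_i,q_i$ have weight $i$ and $\partial_u$ has weight $-1$.

Suppose the claim holds for $q_{\le j}$, $Z_{\le j}$ and $F_{<j}$. Then $P_j$ has degree at most $j$ in $u$, so $q_{j+1}$ has degree at most $j+1$. The other two equations give the claim for $F_j$ and $Z_{j+1}$, which completes the induction. $\square$

\end{document}
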